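\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Energy--Distance Law of\\ Planar Gaussian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multihop routing carries a bit over distance $L$ with energy proportional to $L$. Cooperating nodes can save energy by combining signals coherently, but they spend energy to set up the cooperation. We determine the net gain in the model of Xie and Kumar, which has positive channel gains and path-loss exponent $\alpha>2$. On a planar grid, the minimum energy per bit over all communication schemes is of order $L^{\alpha(\alpha-2)/(\alpha+2)}$ if $\alpha<\alpha^\star=(3+\sqrt{17})/2$, and of order $L$ if $\alpha>\alpha^\star$. The converse holds for every node placement with a minimum separation. Hence $\alpha^\star\approx3.56$ is the critical exponent for a positive energy cost per bit-meter, previously known to lie between $3$ and $5$. With line-of-sight phases and $3<\alpha<4$, the minimum energy per bit is $L^{(\alpha-1)/3+o(1)}$. For positive gains, we show that the cut-set bound has the wrong exponent for every $\alpha\in(2,4)$. Our proofs rest on a new converse for arbitrary Gaussian networks, which accounts for the energy needed to collect many weak observations.
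\end{abstract}

\section{Introduction}

\subsection{Motivation}

How much energy can cooperation save? For the symmetric diamond network with $K$ relays and power gains $g$ and $h$ on the two hops, Kolte, Niesen, and Gupta \cite{kolte14} showed that the capacity per unit energy is of order $\min\{Kg,\sqrt{Kgh},Kh\}$, and that this order is achievable without tight synchronization. In that network, the topology dictates who cooperates with whom. In a large wireless network it does not. Any group of nodes may form an antenna array, arrays may feed other arrays, and nodes may interact over many rounds. The basic question is whether any such strategy improves on multihop routing by more than a constant factor.

Xie and Kumar \cite{xie04} posed this question for planar networks in which a signal is scaled by $\rho^{-\alpha/2}$ over distance $\rho$. They proved that each bit-meter costs a positive amount of energy if $\alpha>6$, and later if $\alpha>5$ \cite{xie06}. They also showed that the cost can be arbitrarily small if $\alpha<3$. They left the range in between open.

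The diamond network suggests what a converse must capture. A transmit array is costly because its members must first learn the signal. A receive array is costly because its members' observations must be collected. The cut-set bound detects the first cost, but it can miss the second. It treats $K$ nodes that each hear a signal at SNR $1/K$ as if each held $1/K$ clean bits.

\subsection{Summary of Results}

We prove a converse that accounts for both costs and is tight in order. In the model of \cite{xie04}, the energy per bit grows with distance with exponent
\[
\min\Bigl\{1,\ \frac{\alpha(\alpha-2)}{\alpha+2}\Bigr\},
\]
so the transition occurs at $\alpha^\star=(3+\sqrt{17})/2$. The upper and lower bounds agree up to a constant factor for all $\alpha>2$ other than $\alpha^\star$, where a logarithmic factor remains.

The method does not require aligned phases. If the phase of each link is proportional to its length, as in line-of-sight propagation, the exponent is $\min\{1,(\alpha-1)/3\}$ for all $\alpha>3$. We do not treat $\alpha\le3$ for that model.

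The main tool, Theorem~\ref{thm:general}, applies to every gain matrix and allows feedback, interaction, and nonlinear relaying. It compares the network with a second one whose receiver noises are slightly correlated. The correlation hides a weak signal that is spread over many receivers. We show that the nodes must spend energy to exploit the difference between the two networks.

\subsection{Related Work}

Capacity scaling laws originate with \cite{gupta00}, and information-theoretic converses were developed in \cite{xie04,jovicic04,leveque05,xie06}. For independent random phases, throughput scaling in extended networks changes at $\alpha=3$ \cite{ozgur07}; see \cite{niesen09} for arbitrary placements. Limits on spatial degrees of freedom are studied in \cite{franceschetti09}. These converses bound the information flow across cuts. To our knowledge, the interval $[3,5]$ from \cite{xie04,xie06} was the best published localization of the energy threshold for positive gains. Multistage beamforming at low power appears in \cite{merzakreeva13,janson14,haddad15}, and our scheme for positive gains is of this type. Our line-of-sight scheme uses the low-rank structure behind the fast multipole method \cite{rokhlin90}.

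The cut-set bound is known to be loose for Gaussian relay channels \cite{wu18}. Sharper bounds for networks with one or two relays have been obtained from reverse hypercontractivity \cite{liu20}, optimal transport \cite{bai23}, and auxiliary random variables \cite{elgamal22,gunduz26}. The cost of collecting weak observations is also a theme of distributed estimation \cite{braverman16}.

Our converse borrows several ideas. Changing the joint law of the noises while keeping their marginals goes back to Sato \cite{sato78}. We use the dependence-balance argument of Hekstra and Willems \cite{hekstra89}, and a coupling close to that of \cite{bai23}. Cuts that split a group of relays were shown to be essential in \cite{niesen13}. We draw such cuts at random, as in correlation rounding \cite{raghavendra12}.

\subsection{Organization}

Section~\ref{sec:model} defines the model and Section~\ref{sec:main} states the results. Section~\ref{sec:conv} proves the converse, Section~\ref{sec:ach} gives the matching schemes, and Section~\ref{sec:cut} shows that the cut-set bound is loose.

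\section{System Model}
\label{sec:model}

\subsection{Planar Gaussian Network}

A network is a set $V\subset\mathbb{R}^2$ of nodes with distances $\rho_{ij}=|i-j|\ge1$ for $i\ne j$. It is \emph{regular} if, for some $\rho_0$, every disc of radius $\rho_0$ contains a node. At time $t$, node $j$ receives
\begin{equation}
y_j[t]=\sum_{i\neq j}H_{ji}x_i[t]+z_j[t],\qquad
H_{ji}=e^{\im\kappa\rho_{ij}}\rho_{ij}^{-\delta},\qquad \delta=\alpha/2 .
\end{equation}
The noises are i.i.d.\ $\CN(0,1)$. Nodes are synchronized and know $H$. The case $\kappa=0$ is that of \emph{positive gains}, and $\kappa>0$ is that of \emph{line-of-sight phases}. Since a node knows its own input, we may assign any values to the diagonal of $H$.

\subsection{Codes and Energy}

A code uses finitely many nodes for $T$ time steps. It carries independent messages, the $\ell$th of which is uniform on $M_\ell$ values and has a source and a destination at distance $L_\ell$. The input $x_i[t]$ is a function of the messages originating at $i$ and of $y_i[1],\dots,y_i[t-1]$. A destination decodes from its own messages and outputs. The energies are
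\[
E_i=\sum_{t=1}^T\E|x_i[t]|^2,\qquad E=\sum_iE_i<\infty .
\]
A code is \emph{good} if every $M_\ell\ge2^8$ and all messages are decoded correctly with probability at least $3/4$.

\begin{definition}
Consider a single message from $i$ to $j$. The \emph{capacity per unit energy} $\hat C(i,j)$ is the supremum of those $\hat R$ for which there are codes with $\log_2M\ge\hat RE$ whose error probability vanishes as $M\to\infty$.
\end{definition}

\begin{remark}
The model in \cite{xie04} is real. A real code is a special complex code, and our scheme for $\kappa=0$ uses only real coefficients. The results for $\kappa=0$ therefore hold in the real model too.
\end{remark}

We write $a\lesssim b$ if $a\le cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constant $c$ may depend on $\alpha$, $\kappa$, and fixed auxiliary parameters, and in achievability results on $\rho_0$.

\section{Main Results}
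\label{sec:main}

Throughout, either $\kappa=0$ and $\alpha>2$, or $\kappa>0$ and $\alpha>3$. Define
\begin{equation}
\gamma=\begin{cases}
\alpha(\alpha-2)/(\alpha+2),&\kappa=0,\\
(\alpha-1)/3,&\kappa>0.
\end{cases}
\end{equation}
The first result limits all schemes, for all placements and traffic patterns.

\begin{theorem}
\label{thm:conv}
Consider a good code on any network, and let $\Delta$ be the diameter of its set of sources and destinations. Then
\[
\sum_\ell L_\ell\log_2M_\ell\lesssim E\int_0^\Delta(1+x)^{-\gamma}\,dx .
\]
\end{theorem}

The second result shows that a single source--destination pair attains this limit.

\begin{theorem}
\label{thm:ach}
Let $i$ and $j$ be nodes at distance $L$.
\begin{enumerate}
\item If $\kappa=0$ and $V$ is regular, then $\hat C(i,j)\gtrsim L^{-\min\{1,\gamma\}}$.
\item If $\kappa>0$ and $V=\Z^2$, then $\hat C(i,j)\ge L^{-\min\{1,\gamma\}-o(1)}$ as $L\to\infty$.
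\end{enumerate}
\end{theorem}

For $\kappa=0$, the equation $\gamma=1$ reads $\alpha^2-3\alpha-2=0$. The two theorems thus give the following.

\begin{corollary}
Let $\kappa=0$ and $\alpha^\star=(3+\sqrt{17})/2$. In every regular network,
\[
\hat C(i,j)\asymp\begin{cases}
L^{-\alpha(\alpha-2)/(\alpha+2)},&2<\alpha<\alpha^\star,\\
L^{-1},&\alpha>\alpha^\star .
\end{cases}
\]
The number of bit-meters per unit energy is bounded over all networks and traffic patterns if $\alpha>\alpha^\star$, and it is unbounded if $\alpha<\alpha^\star$. For $\kappa>0$ and $V=\Z^2$, we have $\hat C(i,j)=L^{-\min\{1,(\alpha-1)/3\}+o(1)}$.
\end{corollary}

There are three operating regimes.
\begin{itemize}
\item \emph{$\kappa=0$ and $\alpha<\alpha^\star$.} The source and the destination each recruit an array of side $w$. Informing the first array and reading the second cost $w^{\alpha-2}$ per bit, while the hop between them costs $L^\alpha/w^4$. The optimal side is $w=L^{\alpha/(\alpha+2)}$.
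\item \emph{$\kappa>0$ and $3<\alpha<4$.} Two long arrays of thickness $r$ exchange many streams, which share the cost of operating the arrays. The cost per bit is about $r+L^{\alpha-1}/r^2$, and the optimal thickness is $r=L^{(\alpha-1)/3}$.
\item \emph{$\gamma>1$.} Multihop routing is within a constant factor of optimal.
\end{itemize}

For comparison, the cut-set bound on $\hat C(i,j)$ is
\[
\hat C_{\rm cut}(i,j)=\sup\ \min_{S:\,i\in S,\,j\notin S}\frac{I(x_S;y_{S^c}\mid x_{S^c})}{\E\|x\|^2},
\]
where the supremum is over finite subnetworks and joint input distributions.

\begin{proposition}
\label{prop:cut}
Let $\kappa=0$, $2<\alpha<4$, and $V=\Z^2$. Then $\hat C_{\rm cut}\bigl((0,0),(L,0)\bigr)\gtrsim L^{-(\alpha-2)^2/\alpha}$.
\end{proposition}

In this range $(\alpha-2)^2/\alpha<\min\{1,\gamma\}$. The cut-set bound therefore exceeds $\hat C$ by a power of $L$, and it cannot establish a positive cost per bit-meter for any $\alpha<4$.

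\section{Proof of Theorem~\ref{thm:conv}}
\label{sec:conv}

In this section, $V$ contains only the nodes used by the code, and information is measured in nats. We write $\langle a,b\rangle_R=a^*Rb$ and $\|a\|_R^2=a^*Ra$. For sequences, inner products and squared norms are also summed over time.

\subsection{A Converse for Arbitrary Gaussian Networks}

Let $H$ be any gain matrix. Partition the nodes into three sets $\cA$, $\cO$, and $\cB$. An observer will see the outputs of $\cO$ and will simulate the nodes of $\cB$. Choose:
\begin{itemize}
\item a decomposition $H_{\cB,\cB}=N+G$ and numbers $\lambda_j>0$ with $3\|Nx\|^2\le\sum_j\lambda_j|x_j|^2$ for all $x$;
\item a matrix $\Sigma\succeq0$ indexed by $\cB$ with diagonal entries $s_j\le1/14$, and put $R=(I/3+\Sigma)^{-1}$;
\item a Hermitian matrix $\Gamma\succeq G^*RG$;
\item two matrices $F$ and $F'$, which define the prediction errors
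\[
e=H_{\cO,V}\,x-Fx_\cO,\qquad e'=H_{\cB,\cA\cup\cO}\,x_{\cA\cup\cO}-F'x_\cO .
\]
\end{itemize}
For $j\in\cB$, put
\[
b_j=3\|G_{\cB,j}\|^2+\|H_{\cA\cup\cO,j}\|^2,\qquad
c_j=\Gamma_{jj}+3\sum_{i\ne j}|\Gamma_{ij}\Sigma_{ij}| .
\]

\begin{theorem}
\label{thm:general}
For a good code, let $m$ be the tuple of messages with source in $\cA$ and destination outside $\cA$, and let $M$ be its number of values. Then
\begin{equation}
\label{eq:general}
\tfrac18\ln M\le\E\|e\|^2+\E\|e'\|_R^2+\sum_{j\in\cB}(7s_j\lambda_j+3b_j+c_j)E_j .
\end{equation}
\end{theorem}

Enlarging $\Sigma$ discounts the signal entering $\cB$, in exchange for a charge on the energy spent inside $\cB$. To evaluate the discount we use the following fact, valid for any measure $\mu$ on a family of vectors $\phi$:
\begin{equation}
\label{eq:rkhs}
\Sigma=\int\phi\phi^*\,d\mu,\quad a=\int c(\phi)\,\phi\,d\mu
\quad\Longrightarrow\quad\|a\|_R^2\le\int|c|^2\,d\mu .
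\end{equation}
Indeed, Cauchy--Schwarz gives $(a^*Ra)^2\le(a^*R\Sigma Ra)\int|c|^2d\mu$, and $R\Sigma R\preceq R$.

\begin{remark}
Suppose a source $0$ receives nothing and has power gain at most $g$ to each other node. Let $N$ be the gain matrix among the other nodes. Take $\cA=\{0\}$, $\cO=\emptyset$, $G=\Gamma=0$, $\lambda_j=3\|N\|^2$, and $\Sigma=(s/g)H_{\cB,0}H_{\cB,0}^*$. Then $\hat C\lesssim g/s+s\|N\|^2$ for all $s\le1/14$, so $\hat C\lesssim g+\sqrt g\,\|N\|$. The diamond network has $\|N\|^2=Kh$. Its $\sqrt{Kgh}$ bound \cite{kolte14} thus extends to any network of interacting relays.
\end{remark}

The proof uses two known inequalities.
\begin{itemize}
\item \emph{Talagrand \cite{talagrand96}.} Let $P$ be a law on $\mathbb{C}^T$ with $D=D(P\|\CN(0,I/3))<\infty$. Then $g\sim\CN(0,I/3)$ can be mapped to $\tilde\omega\sim P$ with $\E\|\tilde\omega-g\|^2\le D/3$. The map can be built from conditional quantiles, so it depends measurably on $P$.
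\item \emph{Gebelein \cite{gebelein41}.} If $(g[t],g'[t])$ are i.i.d.\ circularly symmetric Gaussian pairs with correlation coefficient $\varrho$, then any functions of $g$ and of $g'$ have correlation at most $|\varrho|$ in modulus.
\end{itemize}

\begin{lemma}
\label{lem:coupling}
In Talagrand's coupling, let $g=\xi+\eta$ with independent $\xi\sim\CN(0,sI)$ and $\eta\sim\CN(0,(1/3-s)I)$. Then
\[
\E\,D\bigl(P_{\tilde\omega|\xi}\,\big\|\,\CN(\xi,(1/3-s)I)\bigr)\le D/(1-3s).
\]
\end{lemma}

\begin{IEEEproof}
Data processing gives $I(\tilde\omega;\xi)\le I(g;\xi)=-T\ln(1-3s)$. Since $\E[\xi|g]=3sg$,
\[
\E\|\tilde\omega-\xi\|^2=(1-3s)\E\|\tilde\omega\|^2+3s\,\E\|\tilde\omega-g\|^2 .
\]
The expected divergence therefore equals
\[
-h(\tilde\omega|\xi)+T\ln\frac{\pi(1-3s)}3+\frac{3\,\E\|\tilde\omega-\xi\|^2}{1-3s}
\le D+\frac{9s\,\E\|\tilde\omega-g\|^2}{1-3s}\le\frac D{1-3s}.
\]
\end{IEEEproof}

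\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}]
We may assume $M>1$, so that $M\ge2^8$.

\emph{Step 1: Splitting the noise.}
Let $\Lambda=\operatorname{diag}(\lambda_j)$. The condition on $\lambda_j$ says that $N\Lambda^{-1}N^*\preceq I/3$. We can thus write
\[
z_\cB=Nn+\zeta+z'+\omega,
\]
where $n,\zeta,z',\omega$ are independent Gaussian sequences, i.i.d.\ in time, with covariances $\Lambda^{-1}$, $I/3-N\Lambda^{-1}N^*$, $I/3$, and $I/3$. Define
\[
a=x_\cB+n,\qquad u=H_{\cB,\cA\cup\cO}\,x_{\cA\cup\cO}+Gx_\cB+z' .
\]
Then $y_\cB=Na+\zeta+u+\omega$.

Let $U$ consist of $\zeta$ and all messages outside $m$. For $j\in\cB$, let $\hat m_j$ be its estimate of the part of $m$ addressed to it. This estimate takes $M^{(j)}$ values, where $\prod_jM^{(j)}\le M$. We have
\[
x_j=X_j(u_j+\omega_j),\qquad \hat m_j=\Phi_j(u_j+\omega_j)
\]
for maps $X_j,\Phi_j$ that also depend on $(U,a)$. The map $X_j$ is strictly causal in its argument and in $a$.

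The \emph{transcript} $\Pi$ is the following list. It begins with $(U,m)$. For each $t$, it contains the $a_j[t]$, one at a time, and then $Y[t]=(u[t],y_\cA[t],y_\cO[t])$. It ends with the $\hat m_j$, one at a time. The transcript before time $t$ determines $x_{\cA\cup\cO}[t]$. Together with $\omega_j$, it determines $x_j[t]$.

\emph{Step 2: What the transcript reveals about $\omega$.}
Let $I_j=I(\omega_j;\Pi)$, and let $\omega_{-j}$ denote all the other $\omega_i$. Independence of the $\omega_j$ gives
\begin{equation}
\label{eq:han}
\sum_jI_j\le I(\omega;\Pi)\le\sum_jI(\omega_j;\Pi\mid\omega_{-j}).
\end{equation}
Expand $I(\omega_j;\Pi|\omega_{-j})$ along the transcript. Given $\omega_{-j}$ and the past, all inputs except $x_j[t]$ are known. Hence $a_j[t]$ contributes at most $\lambda_j\E|x_j[t]|^2$, and $Y[t]$ at most $b_j\E|x_j[t]|^2$. The entries $a_i[t]$ and $\hat m_i$ with $i\ne j$ contribute nothing. Thus
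\begin{equation}
\label{eq:Ij}
I_j\le I(\omega_j;\Pi\mid\omega_{-j})\le(\lambda_j+b_j)E_j+\ln M^{(j)} .
\end{equation}
Now expand both sides of the second inequality in \eqref{eq:han}. An entry $Z$ of the form $a_i[t]$ or $\hat m_i$ contributes $I(\omega;Z|\text{past})$ on the left. On the right it contributes $I(\omega_i;Z|\omega_{-i},\text{past})$, which is no larger. The inequality therefore survives the removal of these entries:
\begin{equation}
\label{eq:J}
J\triangleq\sum_tI(\omega;Y[t]\mid\text{past})\le\sum_jb_jE_j .
\end{equation}

\emph{Step 3: The observer.}
Let $\xi[t]\sim\CN(0,\Sigma)$ be i.i.d.\ and independent of everything above, and let $v=u+\xi$. The observer sees $U$, then $(a[t],v[t])$ followed by $y_\cO[t]$ for each $t$, and finally $\hat m=(\hat m_j)_{j\in\cB}$. It can estimate all of $m$. By Fano's inequality, its information $I_{\rm obs}$ about $m$ satisfies
\begin{equation}
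\label{eq:fano}
I_{\rm obs}\ge\tfrac34\ln M-\ln2\ge\tfrac58\ln M .
\end{equation}

Let $\cG_t$ be the observer's data through time $t$. Let $\cF_t\supset\cG_t$ consist of the transcript and $v$ through time $t$. We expand $I_{\rm obs}$ by the chain rule. Since $\cG_{t-1}$ determines $x_\cO[t]$, the outputs $y_\cO[t]$ contribute at most $\E\|e\|^2$ in total.

For the other terms, consider an auxiliary network driven by $x_\cO$. In it, node $j$ applies $X_j$ and $\Phi_j$ to a sequence $r_j$ equal to $v_j$ plus independent noise of variance $1/3-s_j$. The inputs so obtained generate $a$ as before, and they generate $v$ as $F'x_\cO+GX(r)$ plus noise of covariance $R^{-1}$. Write $\varphi_K$ for the density of an i.i.d.\ $\CN(0,K)$ sequence. The density of $(a,v,\hat m)$ in this network is
\begin{multline}
\label{eq:q}
q=\int\varphi_{R^{-1}}\bigl(v-F'x_\cO-GX(r)\bigr)\\
\times\prod_j\varphi_{1/\lambda_j}\bigl(a_j-X_j(r_j)\bigr)\,
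\one\{\Phi_j(r_j)=\hat m_j\}\,\varphi_{1/3-s_j}(r_j-v_j)\,dr .
\end{multline}
By causality, $q$ is a product of conditional densities $q_t(a[t],v[t]\mid\cG_{t-1})$ and a conditional distribution of $\hat m$ given $\cG_T$. All expectations below refer to the true network. Since $\cF_{t-1}$ contains $m$,
\[
I(m;a[t],v[t]\mid\cG_{t-1})\le-\E\ln q_t-h(a[t],v[t]\mid\cF_{t-1}),
\]
and the analogous bound holds for $\hat m$.

Let $h_0$ be the joint differential entropy of the sequences $n$ and $z'+\xi$. Given $\cF_{t-1}$ and $\omega$, only these noises are unknown in $(a[t],v[t])$. The subtracted entropies therefore sum to
\[
h_0+\sum_tI(\omega;a[t],v[t]\mid\cF_{t-1})+I(\omega;\hat m\mid\cF_T)\ \ge\ h_0+I(\omega;\Pi)-J .
\]
For the inequality, drop $v[t]$, and note that conditioning on past values of $\xi$ has no effect. With \eqref{eq:han}, we obtain
\begin{equation}
\label{eq:obs}
I_{\rm obs}\le\E\|e\|^2-\E\ln q-h_0-\sum_jI_j+J .
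\end{equation}

\emph{Step 4: Resampling.}
Let $g_j=\xi_j+\eta_j$, with fresh independent $\eta_j\sim\CN(0,(1/3-s_j)I)$. Then $g_j\sim\CN(0,I/3)$ is independent of $\Pi$. Given $\Pi$, use Talagrand's coupling to map $g_j$ to a sample $\tilde\omega_j$ of the conditional law of $\omega_j$. Put $\tilde x_j=X_j(u_j+\tilde\omega_j)$. For each single $j$, the triples $(\Pi,\tilde\omega_j,\tilde x_j)$ and $(\Pi,\omega_j,x_j)$ have the same law, and
\begin{equation}
\label{eq:tal}
\E\|\tilde\omega_j-g_j\|^2\le I_j/3 .
\end{equation}
The $\tilde\omega_j$ are conditionally independent given $(\Pi,\xi)$.

Jensen's inequality gives $\ln\int f\,dQ\ge\int\ln f\,dP-D(P\|Q)$. Apply this to \eqref{eq:q}, where $Q$ is the product of the laws $\CN(v_j,(1/3-s_j)I)$ and $P$ is the law of $u+\tilde\omega$ given $(\Pi,\xi)$. By Lemma~\ref{lem:coupling}, the expected divergence is at most $\sum_j(1+4s_j)I_j$. Each indicator equals one almost surely, and each $a_j-\tilde x_j$ has the law of $n_j$. Hence
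\[
-\E\ln q\le h_0+\sum_j(1+4s_j)I_j+\Psi,
\]
where
\[
\Psi=\E\|z'+\xi+e'+G(x_\cB-\tilde x)\|_R^2-\E\|z'+\xi\|_R^2 .
\]
Substituting into \eqref{eq:obs} cancels both $h_0$ and $\sum_jI_j$:
\begin{equation}
\label{eq:obs2}
I_{\rm obs}\le\E\|e\|^2+4\sum_js_jI_j+J+\Psi .
\end{equation}

\emph{Step 5: Bounding $\Psi$.}
Let $\bar x=\E[x_\cB|\Pi]=\E[\tilde x|\Pi]$. The sequence $e'$ is a function of $\Pi$, and $\tilde x$ is independent of $(x_\cB,z')$ given $\Pi$. Therefore
\[
\E\|e'+G(x_\cB-\tilde x)\|_R^2=\E\|e'\|_R^2+\E\|G(x_\cB-\bar x)\|_R^2+\E\|G(\tilde x-\bar x)\|_R^2 .
\]
Causality gives $\E\langle z',e'\rangle_R=0$, and $\xi$ is independent of $(e',x_\cB)$. Since $z'+Gx_\cB$ is a function of $\Pi$,
\[
\E\langle z',G(x_\cB-\tilde x)\rangle_R=\E\langle z',G(x_\cB-\bar x)\rangle_R=-\E\|G(x_\cB-\bar x)\|_R^2 .
\]
Expanding $\Psi$ and discarding a nonpositive term, we get
\begin{equation}
\label{eq:psi}
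\Psi\le\E\|e'\|_R^2+\E\|G(\tilde x-\bar x)\|_R^2+2|\E\langle\xi,G\tilde x\rangle_R| .
\end{equation}

For $i\ne j$, the sequences $g_i$ and $g_j$ have correlation coefficient $3\Sigma_{ij}$. Gebelein's inequality given $\Pi$, followed by Cauchy--Schwarz, yields
\[
|\E\langle\tilde x_i-\bar x_i,\tilde x_j-\bar x_j\rangle|\le3|\Sigma_{ij}|\sqrt{E_iE_j}\le\tfrac32|\Sigma_{ij}|(E_i+E_j).
\]
As $G^*RG\preceq\Gamma$, the second term of \eqref{eq:psi} is at most $\sum_jc_jE_j$.

For the third term, $\tilde x_j$ is a function of $(\Pi,g_j)$, and
\[
\E[(G^*R\xi)_j\mid\Pi,g_j]=3(G^*R\Sigma)_{jj}\,g_j,\qquad
|(G^*R\Sigma)_{jj}|^2\le(G^*RG)_{jj}(\Sigma R\Sigma)_{jj}\le b_js_j .
\]
Causality gives $\E\langle\tilde\omega_j,\tilde x_j\rangle=\E\langle\omega_j,x_j\rangle=0$. By \eqref{eq:tal}, it follows that $|\E\langle g_j,\tilde x_j\rangle|\le\sqrt{I_jE_j/3}$. The third term is thus at most
\[
\sum_j2\sqrt{3s_jI_j\,b_jE_j}\le\sum_j(3s_jI_j+b_jE_j).
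\]

Together with \eqref{eq:J} and \eqref{eq:obs2}, these bounds give
\[
I_{\rm obs}\le\E\|e\|^2+\E\|e'\|_R^2+\sum_j\bigl(7s_jI_j+(2b_j+c_j)E_j\bigr).
\]
By \eqref{eq:Ij} and $7s_j\le1/2$, we have $\sum_j7s_jI_j\le\frac12\ln M+\sum_j(7s_j\lambda_j+b_j)E_j$. Now \eqref{eq:fano} implies \eqref{eq:general}.
\end{IEEEproof}

\subsection{Information Flow Across a Line}

Fix an oriented line, and count nodes on it as lying to its left. Let $d_i$ be one plus the distance from node $i$ to the line. Assume for now that $\alpha<4$ if $\kappa=0$. We will show that
\begin{equation}
\label{eq:line}
\sum_{\ell\text{ from left to right}}\ln M_\ell\lesssim\sum_id_i^{-\gamma}E_i .
\end{equation}
To deduce Theorem~\ref{thm:conv}, integrate \eqref{eq:line} over the vertical lines in a strip of width $\Delta$ that contains all sources and destinations, with both orientations. Do the same for horizontal lines. Message $\ell$ receives weight at least $L_\ell$, and each $E_i$ receives weight at most $8\int_0^\Delta(1+x)^{-\gamma}dx$.

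Set $p_i=d_i^{-\beta}/2$, where $\beta\ge\gamma$ is chosen below. Put each node $i$ in $\cO$ independently with probability $p_i$, and let $\chi_i$ indicate this event. The remaining left nodes form $\cA$, and the remaining right nodes form $\cB$. Each left source lies in $\cA$ with probability at least $1/2$. It therefore suffices to bound the average over $\chi$ of the right side of \eqref{eq:general}.

Given a decomposition $H=N^\circ+G^\circ$ that does not depend on $\chi$, choose $F$ and $F'$ so that
\[
e_j=(N^\circ x)_j+\sum_{i\ne j}G^\circ_{ji}\Bigl(1-\frac{\chi_i}{p_i}\Bigr)x_i,\qquad
e'=\sum_{i\text{ left}}H_{\cB,i}\Bigl(1-\frac{\chi_i}{p_i}\Bigr)x_i .
\]
The factors $1-\chi_i/p_i$ are independent of each other and of the inputs. They have mean zero and variance at most $1/p_i$. The matrix $R$ will depend on $\chi$ only through $\cB$, so it is independent of the left indicators.

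A disc of radius $\rho\ge1$ contains $O(\rho^2)$ nodes. Also, $p_i\asymp p_j$ whenever $\rho_{ij}<d_j/2$, and all left nodes are at distance at least $d_j/2$ from a right node $j$. Given $j\in\cB$, the average of $\|H_{\cA\cup\cO,j}\|^2$ is therefore $O(p_j+d_j^{2-\alpha})=O(d_j^{-\gamma})$. Consequently, \eqref{eq:line} follows from four estimates:
\begin{align}
\sum_jp_j|(N^\circ x)_j|^2&\lesssim\sum_id_i^{-\gamma}|x_i|^2&&\text{for all }x,\label{eq:c1}\\
p_i^{-1}\sum_{j\ne i}p_j|G^\circ_{ji}|^2&\lesssim d_i^{-\gamma}&&\text{for all }i,\label{eq:c2}\\
p_i^{-1}\|H_{\cB,i}\|_R^2&\lesssim d_i^{-\gamma}&&\text{for left }i,\label{eq:c3}\\
s_j\lambda_j+\|G_{\cB,j}\|^2+c_j&\lesssim d_j^{-\gamma}&&\text{for }j\in\cB.\label{eq:c4}
\end{align}
In proving them we use one more count. Slicing a disc of radius $\rho\ge1$ into unit strips parallel to the line gives
\begin{equation}
\label{eq:count}
\sum_{j\text{ in the disc}}p_j\lesssim\rho\sum_{1\le k\le\rho}k^{-\beta}.
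\end{equation}

\subsection{Positive Gains}

Let $\kappa=0$ and $2<\alpha<4$. Set $\nu=\alpha/(\alpha+2)$, $w_i=d_i^\nu$, and $\beta=2\nu$. Then $\beta>\max\{1,\gamma\}$, and
\begin{equation}
\label{eq:balance}
p_i\asymp w_i^{-2},\qquad w_i^{2-\alpha}=w_i^4d_i^{-\alpha}=d_i^{-\gamma}.
\end{equation}

We express the gains as a mixture over discs; see \cite{hainzl02} for such decompositions. On discs $D$ with center $o$ and radius $r\ge1/2$, consider the measure $d\mu=c_0r^{-\delta-3}\,do\,dr$. By scaling, the discs containing two points at distance $\rho\ge1$ have measure proportional to $\rho^{-\delta}$. For a suitable $c_0$ and a suitable diagonal of $H$, we thus have
\[
H=\int\one_D\one_D^*\,d\mu,
\]
where $\one_D$ is the indicator vector of the nodes in $D$. For every node $j$ and every $f\ge0$,
\begin{equation}
\label{eq:mu}
\int_{D\ni j}f(r)\,d\mu\lesssim\int_{1/2}^\infty f(r)\,r^{-\delta}\,\frac{dr}r .
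\end{equation}

Let $d$ be the distance from the center of $D$ to the line. Call $D$ \emph{outer} if $r\ge d/2$. Otherwise call it \emph{local} if $r\le d^\nu$ and \emph{middle} if $r>d^\nu$. An outer disc containing $j$ has $r\ge d_j/5$. Any other disc containing $j$ has $d\asymp d_j$ and $r<d_j$.

Let $N^\circ$ be the part of $H$ due to local discs, and let $G^\circ$ be the rest. Let $N$ and $G$ be their restrictions to $\cB$. By \eqref{eq:mu},
\[
0\le N^\circ_{ji}\lesssim(1+\rho_{ij})^{-\delta},\qquad 0\le G^\circ_{ji}\lesssim(w_i+\rho_{ij})^{-\delta}.
\]
Moreover, $N^\circ_{ji}>0$ implies $w_i\asymp w_j$ and $\rho_{ij}\lesssim w_i$.

\emph{Short links.}
Since $\delta<2$, the $j$th row and column of $N^\circ$ sum to $O(w_j^{2-\delta})$. By Cauchy--Schwarz, $|(N^\circ x)_j|^2\lesssim w_j^{2-\delta}\sum_iN^\circ_{ji}|x_i|^2$. Summing with weights $p_j$ proves \eqref{eq:c1}. Summing without weights shows that we may take $\lambda_j\asymp w_j^{4-\alpha}$.

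\emph{Sampling error.}
We have $\sum_j(G^\circ_{ji})^2\lesssim w_i^{2-\alpha}$. This bounds the middle term of \eqref{eq:c4}, and the terms of \eqref{eq:c2} with $\rho_{ij}<d_i/2$. As $\beta>1$, the right side of \eqref{eq:count} is $O(\rho)$. Summing over dyadic annuli, the remaining terms of \eqref{eq:c2} total $O(w_i^2d_i^{1-\alpha})$. Since $d_i\le w_i^2$, \eqref{eq:balance} gives \eqref{eq:c2}.

\emph{Correlated noise.}
Put $\tau=(\alpha-2)/2$. For a small constant $c_*>0$, define
\[
\sigma(D)=c_*r^\delta\cdot\begin{cases}
d^{-2\nu}(d^\nu/r)^\tau,&D\text{ middle},\\
r^{-2\nu},&D\text{ outer}.
\end{cases}
\]
Integrating over middle and outer discs, and restricting to $\cB$, set
\[
\Sigma=\int\sigma\,\one_D\one_D^*\,d\mu,\qquad\Gamma=\int\sigma^{-1}\one_D\one_D^*\,d\mu .
\]
Then \eqref{eq:rkhs} gives $G^*RG\preceq\Gamma$. By \eqref{eq:mu},
\[
s_j\lesssim c_*\Bigl(w_j^{-2}\int_{r\gtrsim w_j}(w_j/r)^\tau\frac{dr}r+\int_{r\gtrsim d_j}r^{-2\nu}\frac{dr}r\Bigr)\lesssim c_*w_j^{-2}.
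\]
Fix $c_*$ so that $s_j\le1/14$. We also get $s_j\lambda_j\lesssim w_j^{2-\alpha}$.

A disc that contains both a left node $i$ and a right node meets the line, so it is outer. By \eqref{eq:rkhs},
\[
\|H_{\cB,i}\|_R^2\le\int_{\text{outer }D\ni i}\sigma^{-1}d\mu\lesssim\int_{r\gtrsim d_i}r^{2\nu-\alpha}\frac{dr}r\lesssim w_i^2d_i^{-\alpha}.
\]
With \eqref{eq:balance}, this proves \eqref{eq:c3}.

It remains to bound $c_j$. Write $\rho=\rho_{ij}$. A disc containing $i$ and $j$ has $r\ge\rho/2$. For $\rho\le2d_j$, including $i=j$, we have $\Sigma_{ij}\le s_j\lesssim w_j^{-2}$ and
\[
\Gamma_{ij}\lesssim w_j^{2-\tau}(w_j+\rho)^{\tau-\alpha}+w_j^2d_j^{-\alpha}\lesssim w_j^{2-\tau}(w_j+\rho)^{\tau-\alpha}.
\]
For $\rho>2d_j$ only outer discs contribute, so $\Sigma_{ij}\lesssim\rho^{-2\nu}$ and $\Gamma_{ij}\lesssim\rho^{2\nu-\alpha}$. Since $\alpha-\tau>2$, summing over $i$ gives $c_j\lesssim w_j^{2-\alpha}+d_j^{2-\alpha}\lesssim d_j^{-\gamma}$. This proves \eqref{eq:c4}.

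Finally, let $\alpha\ge4$. The argument used only the disc representation and the upper bound \eqref{eq:mu}. As $r\ge1/2$, that bound remains true with $\delta$ replaced by $1.95$. Thus \eqref{eq:line} holds with the value of $\gamma$ that belongs to $\alpha=3.9$. This value exceeds one, so integration gives $\sum_\ell L_\ell\ln M_\ell\lesssim E$, as required.

\subsection{Line-of-Sight Phases}

Let $\kappa>0$ and $\alpha>3$. Set $\beta=\gamma$, and note that $\alpha-1=3\gamma$. Let $r$ range over $1,2,4,\dots$. Choose a smooth $\psi\ge0$ supported in $[1/2,2]$ with $\sum_r\psi(\rho/r)=1$ for $\rho\ge1$. For $p\in\mathbb{R}^2$, write
\[
k_r(p)=e^{\im\kappa|p|}|p|^{-\delta}\psi(|p|/r)=\int e^{\im f\cdot p}\,\hat k_r(f)\,df .
\]
Then $H=\sum_rK_r$, where $(K_r)_{ji}=k_r(j-i)$. The following estimates are standard for oscillatory kernels.

\begin{lemma}
\label{lem:fourier}
For each fixed $k$,
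\[
|\hat k_r(f)|\lesssim r^{3/2-\delta}\bigl(1+r\bigl||f|-\kappa\bigr|\bigr)^{-k}.
\]
Moreover, $\|\hat k_r\|_1\lesssim r^{1/2-\delta}$ and $\|K_r\|\lesssim r^{3/2-\delta}$.
\end{lemma}

\begin{IEEEproof}
Use polar coordinates. For $|f|<\kappa/2$, the radial derivative of the phase is at least $\kappa/2$, and integration by parts gives decay faster than any power of $r$. Otherwise write
\[
2\pi\hat k_r(f)=\int e^{\im\kappa\rho}\rho^{1-\delta}\psi(\rho/r)J_0(|f|\rho)\,d\rho .
\]
For $x\ge\kappa/4$ we have $J_0(x)=\sum_\pm e^{\pm\im x}a_\pm(x)$ with $|a_\pm^{(l)}(x)|\lesssim x^{-1/2-l}$ \cite{stein93}. Integrating by parts $k$ times gives the first bound. Integrating it over $f$ gives the second.

For the third, let $\hat x(f)=\sum_ix_ie^{-\im f\cdot i}$. On any unit square $Q$ we have $\int_Q|\hat x|^2\lesssim\|x\|^2$. To see this, majorize $\one_Q$ by a Gaussian, expand the square, and use the separation of the nodes. Hence
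\[
|y^*K_rx|\le\int|\hat k_r||\hat x||\hat y|\lesssim\|x\|\|y\|\sum_Q\sup_Q|\hat k_r|\lesssim r^{3/2-\delta}\|x\|\|y\|,
\]
where the sum runs over a tiling of the plane.
\end{IEEEproof}

Since $\delta>3/2$, the lemma gives $\|H\|\lesssim1$. Take $N=H_{\cB,\cB}$, $G=\Gamma=0$, and $\lambda_j\asymp1$. Let $\phi_{r,f}$ have entries $\one\{d_j\le3r\}e^{\im f\cdot j}$ for $j\in\cB$, and define
\[
\Sigma=c_*\sum_rr^{-\gamma}\int\phi_{r,f}\phi_{r,f}^*\,\frac{|\hat k_r(f)|}{\|\hat k_r\|_1}\,df .
\]
Then $s_j\lesssim c_*d_j^{-\gamma}$. For small $c_*$, this gives $s_j\le1/14$ and \eqref{eq:c4}.

If $i$ is left, $j$ is right, and $k_r(j-i)\ne0$, then $d_i,d_j\le3r$. Hence
\[
H_{\cB,i}=\sum_{r\ge d_i/3}\int\phi_{r,f}\,e^{-\im f\cdot i}\,\hat k_r(f)\,df .
\]
By \eqref{eq:rkhs}, $\|H_{\cB,i}\|_R^2\lesssim\sum_{r\ge d_i/3}r^\gamma\|\hat k_r\|_1^2\lesssim d_i^{-2\gamma}$. This is \eqref{eq:c3}.

Let $N^\circ_{ji}=\sum_{r<d_i/4}k_r(j-i)$. Its $r$th term connects only nodes with $d_j\asymp d_i$. Splitting $x$ according to dyadic ranges of $d_i$ shows that this term has norm $O(r^{3/2-\delta})$ on $\ell^2$ with weights $p_i$. Summing over $r$ proves \eqref{eq:c1}.

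The remainder satisfies $|G^\circ_{ji}|\le\rho_{ij}^{-\delta}\one\{\rho_{ij}\ge d_i/8\}$. Since $\gamma>1/2$, the right side of \eqref{eq:count} is $O(\rho^{1+\gamma})$. The left side of \eqref{eq:c2} is therefore $O(d_i^{1+2\gamma-\alpha})=O(d_i^{-\gamma})$. Theorem~\ref{thm:conv} follows.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:ach}}
\label{sec:ach}

Multihop routing in a regular network uses energy $O(L)$ per bit. We may thus assume that $\gamma<1$ and that $L$ is large. The stages below occupy separate time slots, so they do not interfere. We first treat $\kappa=0$.

\subsection{Construction}

Let $w\asymp L^{\alpha/(\alpha+2)}$ be a power of two. Let $V_1$ consist of the source. For $r=2,4,\dots,w$, choose a set $V_r$ of $r^2$ nodes whose distances from the source lie in $[Cr,3Cr/2]$. Regularity allows this for a large constant $C$. Define $V'_r$ in the same way around the destination. All distances between $V_r$ and $V_{2r}$, or between $V'_r$ and $V'_{2r}$, are of order $r$. Those between $V_w$ and $V'_w$ are of order $L$.

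\subsubsection*{Informing the Transmit Array}
Fix a Gaussian code of unit power and small constant rate, with symbols $X$. For $r=1,2,\dots,w/2$, all nodes of $V_r$ send the codeword with a common amplitude of order $r^{\delta-2}$. The nodes of $V_{2r}$ decode it.

\subsubsection*{The Long Hop}
Write $S_r=r^{-1}\sum_{j\in V'_r}y_j$ for the normalized sum of the signals received by $V'_r$ in its stage. The nodes of $V_w$ send $X$ with the common amplitude that makes $S_w=X+Z_w$, where $Z_w\sim\CN(0,1)$.

\subsubsection*{Reading the Receive Array}
Let $\theta=2^{\delta-1}>1$. For $r=w/2,\dots,2,1$, each node $i\in V'_{2r}$ sends
\[
\frac{\theta\,y_i}{2\sum_{j\in V'_r}H_{ji}} .
\]
This gives $S_r=\theta S_{2r}+Z_r$, with a fresh noise $Z_r\sim\CN(0,1)$. The destination decodes from $S_1$.

\subsection{Analysis}

In the first phase, each node of $V_{2r}$ receives amplitude of order $r^2r^{-\delta}r^{\delta-2}=1$, so it can decode. The energy per symbol is $\sum_rO(r^{\alpha-2})=O(w^{\alpha-2})$. The long hop uses amplitude of order $L^\delta/w^3$, and hence energy $O(L^\alpha/w^4)$.

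After rescaling, $S_1$ equals $X$ plus Gaussian noise of variance at most $\sum_{k\ge0}\theta^{-2k}=O(1)$. The destination can therefore decode at a constant rate. The recursion also gives $\E|S_r|^2\lesssim(w/r)^{\alpha-2}$.

For $j\in V'_r$, the variable $y_j-z_j$ is a combination of $X$ and earlier noises with nonnegative coefficients. The gains within a stage are comparable, so each coefficient is $O(1/r)$ times the corresponding coefficient in $S_r$. It follows that
\[
\sum_{j\in V'_r}\E|y_j|^2\lesssim r^2+\E|S_r|^2 .
\]
These nodes amplify by a factor of order $r^{\delta-2}$. The last phase thus uses energy of order at most
\[
\sum_rr^{\alpha-4}\bigl(r^2+(w/r)^{\alpha-2}\bigr)\lesssim w^{\alpha-2}.
\]
The total energy per bit is $O(w^{\alpha-2}+L^\alpha/w^4)=O(L^\gamma)$. This proves the first part.

\subsection{Line-of-Sight Phases}

Let $\mathcal{E}(L)$ be the supremum of $1/\hat C$ over pairs in $\Z^2$ at distance at most $L$. Write $a\lessapprox b$ if $a\le L^{o(1)}b$. For each fixed $0<\epsilon<(1-\gamma)/2$, we prove that
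\begin{equation}
\label{eq:rec}
\mathcal{E}(L)\lessapprox\mathcal{E}(O(L^{1-\epsilon}))+L^{\gamma+\epsilon}.
\end{equation}
This suffices. Indeed, $\gamma_0=\limsup\ln\mathcal{E}(L)/\ln L$ is at most one by multihop routing, and \eqref{eq:rec} gives $\gamma_0\le\max\{(1-\epsilon)\gamma_0,\gamma+\epsilon\}$. Hence $\gamma_0\le\gamma$.

Any pair can be joined by one horizontal and one vertical link, so consider the pair $(0,0)$ and $(L,0)$. Let $r\asymp L^\gamma$ be a power of two, and let $W\asymp L^{1-\epsilon}$ be a multiple of $r$. Let $K$ be the gain matrix from the array $(-r,0]\times[0,W)$ to the array $[L,L+r)\times[0,W)$. Put
\[
n=W^2/L,\qquad\sigma^2=r^2L^{1-\alpha}.
\]
The squared Frobenius norm of $K$ is of order $n\sigma^2$. Call a quantity \emph{negligible} if it is $O(L^{-k})$, where the constant $k$ may be chosen as large as we like.

\begin{lemma}
\label{lem:rank}
We have $\|K\|\lessapprox\sigma$. For every square $Q$ of side $s\le r$ in either array, the columns or rows of $K$ indexed by $Q$ form a matrix within negligible distance of one of rank $\lessapprox1+sW/L$.
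\end{lemma}

\begin{IEEEproof}
Let $K_0$ be the block of $K$ between one vertical line of each array, at horizontal distance $D\asymp L$. For heights $y\ne y'$,
\[
(K_0^*K_0)_{yy'}=\sum_{0\le t<W}a(t)e^{\im\phi(t)},\qquad
\phi(t)=\kappa\sqrt{D^2+(t-y')^2}-\kappa\sqrt{D^2+(t-y)^2}.
\]
The amplitude $a$ has size and total variation $O(L^{-\alpha})$. Also, $|\phi'|\asymp|y-y'|/L=o(1)$, and $\phi''$ changes sign at most once.

The Kusmin--Landau inequality \cite{graham91} states that $|\sum_te^{\im\phi(t)}|\lesssim1/\vartheta$ over any interval on which $\phi'$ is monotone and $\vartheta\le|\phi'|\le\pi$. By partial summation, the entry is $O(L^{1-\alpha}/|y-y'|)$. Diagonal entries are $O(L^{1-\alpha})$, so $\|K_0\|^2\lesssim L^{1-\alpha}\ln L$. Since $K$ consists of $r\times r$ such blocks, $\|K\|\lessapprox\sigma$.

For the rank, multiply $e^{\im\kappa|p|}|p|^{-\delta}$ by a smooth cutoff of scale $W$ around $(L,0)$ that equals one on all differences between the arrays. Call the product $k(p)$. Since $1/r\gg L^\epsilon/W$, Lemma~\ref{lem:fourier} shows that $\hat k$ has negligible mass at distance more than $1/r$ from the circle $|f|=\kappa$. Since $W^2\ge L$, the derivatives of order $l$ of $e^{-\im\kappa p_1}k(p)$ are $O((W/L)^l)$. Hence, for each fixed $\eta>0$, the mass outside $|f-(\kappa,0)|\le L^\eta W/L$ is negligible too.

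The remaining frequencies are covered by $O(1+sL^\eta W/L)$ discs of radius $2/s$. On a disc with center $f_0$, Taylor expansion approximates $e^{\im f\cdot p}$ for $p\in Q$ by $e^{\im f_0\cdot p}$ times a polynomial in $p$ of degree $O(\ln L)$, with negligible error. Each disc therefore contributes rank $O(\ln^2L)$.
\end{IEEEproof}

Apply the lemma to the $W/r$ squares of side $r$ in one array. As $rW\ge L$, it shows that $K$ is within negligible distance of rank $\lessapprox n$. Together with the Frobenius and operator norms, this implies that $K$ has $n'$ singular values $\sigma_l\gtrapprox\sigma$, where $n\lessapprox n'\lessapprox n$. Let $u_l$ and $v_l$ be the corresponding left and right singular vectors.

The source maps signs $c_l\in\{-1,1\}$ to the vector $x=\sum_lc_lv_l/\sigma_l$, which has energy $\lessapprox n/\sigma^2$. If the first array sends $x$ and the second receives $y$, then
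\begin{equation}
\label{eq:streams}
v_l^*K^*y/\sigma_l=u_l^*y=c_l+\CN(0,1).
\end{equation}
We must deliver $x$ to the first array and $K^*y$ to the destination. Subdivide each square of side $r$ dyadically, and appoint a leader in every subsquare.

\subsubsection*{Distribution}
We have $x=K^*\sum_lc_lu_l/\sigma_l^2$. By Lemma~\ref{lem:rank}, the restriction of $x$ to a subsquare of side $s$ is within negligible distance of a fixed subspace of dimension $\lessapprox1+sW/L$. The source sends each top-level leader the coordinates of the projection onto its subspace, in an orthonormal basis, rounded to $O(\ln L)$ bits each. Each leader restricts its vector to its four children, then projects, rounds, and forwards in the same way. Projections do not increase errors, so every node obtains its input up to a negligible error.

\subsubsection*{Collection}
The contribution of a receive subsquare to $K^*y$ depends, up to a negligible error, only on the projection of its outputs onto a subspace of dimension $\lessapprox1+sW/L$. Each leader concatenates the vectors of its children, then projects, rounds, and forwards. The top-level leaders report to the destination. With probability $1-o(1)$, $\|y\|$ is below a fixed power of $L$, and the destination obtains $K^*y$ up to a negligible error. Larger values are clipped.

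\subsubsection*{Rate and Energy}
By \eqref{eq:streams}, each sign is detected with error probability below $0.1$. With independent uniform signs, one use of this channel carries at least $n'/2$ bits. We apply an outer code over many uses, and we bundle the digital messages of these uses so that they can be sent reliably.

There are $O(rW/s^2)$ subsquares of side $s$. Below the top level, each exchanges $\lessapprox s$ bits over distance $O(s)$ by multihop routing. Summed over all levels, this costs energy $\lessapprox rW$. At the top level, $\lessapprox n$ bits travel a distance $O(W)$. The energy per message bit is thus
\[
\lessapprox\mathcal{E}(O(W))+\frac{rW}n+\frac1{\sigma^2}
=\mathcal{E}(O(W))+\frac{rL}W+\frac{L^{\alpha-1}}{r^2}.
\]
This proves \eqref{eq:rec}, and with it Theorem~\ref{thm:ach}.\hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:cut}}
\label{sec:cut}

For Gaussian inputs scaled to vanishing power, the first-order term of $I(x_S;y_{S^c}|x_{S^c})$ is
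\begin{equation}
\label{eq:lin}
\sum_{j\notin S}\operatorname{var}\Bigl(\sum_{i\in S}H_{ji}x_i\Bigm|x_{S^c}\Bigr).
\end{equation}
It suffices to make \eqref{eq:lin} at least a constant for every cut, with total power $O(L^{(\alpha-2)^2/\alpha})$.

Form a chain of disjoint squares. Begin with the source, viewed as a square of side one. Continue with $[2r,3r)\times[0,r)$ for the powers of two $r\le L/8$. End with the mirror images of these squares in reverse order, the last being the destination.

Tile each square of side $r$ by cells whose side $w\asymp r^{(\alpha-2)/\alpha}$ is a power of two. Node $i$ sends $\sqrt q\,(g+g_i)$, where $q=w^{\alpha-2}/r^2$. Here $g$ is shared by its cell, $g_i$ is private, and all these variables are independent $\CN(0,1)$. A square uses power $2w^{\alpha-2}\asymp r^{(\alpha-2)^2/\alpha}$, so the total power is as required.

Fix a cut $S$. Call a square \emph{lost} if at least a quarter of its nodes lie outside $S$. The first square is not lost, and the last is. Some square of side $r$ that is not lost is therefore followed by a lost one. At least half of its cells have at least half of their nodes in $S$.

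Consider such a cell, and suppose that $k$ of its nodes lie outside $S$. The conditional variance of its variable $g$ is $1/(1+k)$. If $k\ge1$, the cell's contribution to \eqref{eq:lin} at these $k$ nodes is at least of order
\[
\frac k{1+k}\,q\,w^{4-\alpha}\asymp\frac{w^2}{r^2}.
\]
If $k=0$, its contribution at the nodes of the lost square is at least of order $r^2qw^4r^{-\alpha}\asymp w^2/r^2$. The cells are independent, so their contributions add. Their number is of order $r^2/w^2$, and hence \eqref{eq:lin} is bounded below by a constant.\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{kolte14}
R.~Kolte, U.~Niesen, and P.~Gupta, ``Energy-efficient communication over the unsynchronized Gaussian diamond network,'' arXiv:1401.1711, 2014.

\bibitem{xie04}
L.-L. Xie and P.~R. Kumar, ``A network information theory for wireless communication: Scaling laws and optimal operation,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~5, 2004.

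\bibitem{xie06}
L.-L. Xie and P.~R. Kumar, ``On the path-loss attenuation regime for positive cost and linear scaling of transport capacity in wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6, 2006.

\bibitem{gupta00}
P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2, 2000.

\bibitem{jovicic04}
A.~Jovi\v{c}i\'c, P.~Viswanath, and S.~R. Kulkarni, ``Upper bounds to transport capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, 2004.

\bibitem{leveque05}
O.~L\'ev\^eque and \.I.~E. Telatar, ``Information-theoretic upper bounds on the capacity of large extended ad hoc wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~3, 2005.

\bibitem{ozgur07}
A.~\"Ozg\"ur, O.~L\'ev\^eque, and D.~Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.

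\bibitem{niesen09}
U.~Niesen, P.~Gupta, and D.~Shah, ``On capacity scaling in arbitrary wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, 2009.

\bibitem{franceschetti09}
M.~Franceschetti, M.~D. Migliore, and P.~Minero, ``The capacity of wireless networks: Information-theoretic and physical limits,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.

\bibitem{merzakreeva13}
A.~Merzakreeva, A.~\"Ozg\"ur, and O.~L\'ev\^eque, ``Telescopic beamforming for large wireless networks,'' in \emph{Proc. IEEE ISIT}, 2013.

\bibitem{janson14}
T.~Janson and C.~Schindelhauer, ``Ad-hoc network unicast in time $O(\log\log n)$ using beamforming,'' arXiv:1405.0417, 2014.

\bibitem{haddad15}
S.~Haddad and O.~L\'ev\^eque, ``On the broadcast capacity of large wireless networks at low SNR,'' arXiv:1509.05856, 2015.

\bibitem{rokhlin90}
V.~Rokhlin, ``Rapid solution of integral equations of scattering theory in two dimensions,'' \emph{J. Comput. Phys.}, vol.~86, 1990.

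\bibitem{wu18}
X.~Wu and A.~\"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.

\bibitem{liu20}
J.~Liu and A.~\"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~9, 2020.

\bibitem{bai23}
Y.~Bai, X.~Wu, and A.~\"Ozg\"ur, ``Information constrained optimal transport: From Talagrand, to Marton, to Cover,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~4, 2023.

\bibitem{elgamal22}
A.~El~Gamal, A.~Gohari, and C.~Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~8, 2022.

\bibitem{gunduz26}
D.~G\"und\"uz, Y.~Liu, and Y.~Liu, ``An improved upper bound on the capacity of the primitive diamond relay channel,'' arXiv:2610.12034, 2026.

\bibitem{braverman16}
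M.~Braverman, A.~Garg, T.~Ma, H.~L. Nguyen, and D.~P. Woodruff, ``Communication lower bounds for statistical estimation problems via a distributed data processing inequality,'' in \emph{Proc. ACM STOC}, 2016.

\bibitem{sato78}
H.~Sato, ``An outer bound to the capacity region of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{hekstra89}
A.~P. Hekstra and F.~M.~J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.

\bibitem{niesen13}
U.~Niesen and S.~Diggavi, ``The approximate capacity of the Gaussian $N$-relay diamond network,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, 2013.

\bibitem{raghavendra12}
P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. ACM-SIAM SODA}, 2012.

\bibitem{talagrand96}
M.~Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, 1996.

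\bibitem{gebelein41}
H.~Gebelein, ``Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung,'' \emph{Z. Angew. Math. Mech.}, vol.~21, 1941.

\bibitem{hainzl02}
C.~Hainzl and R.~Seiringer, ``General decomposition of radial functions on $\mathbb{R}^n$ and applications to $N$-body quantum systems,'' \emph{Lett. Math. Phys.}, vol.~61, 2002.

\bibitem{stein93}
E.~M. Stein, \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{graham91}
S.~W. Graham and G.~Kolesnik, \emph{Van der Corput's Method of Exponential Sums}. Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
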